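\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\rca}{\mathsf{RCA}_0}
\newcommand{\aca}{\mathsf{ACA}}
\newcommand{\wkl}{\mathsf{WKL}}
\newcommand{\coh}{\mathsf{COH}}
\newcommand{\rt}{\mathsf{RT}}
\newcommand{\ts}{\mathsf{TS}}
\newcommand{\sts}{\mathsf{STS}}
\newcommand{\fs}{\mathsf{FS}}
\newcommand{\emo}{\mathsf{EM}}
\newcommand{\semo}{\mathsf{SEM}}
\newcommand{\sads}{\mathsf{SADS}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\Mc}{\mathcal{M}}
\newcommand{\uh}{{\upharpoonright}}

\title{Sharp thresholds for the thin set and Erd\H{o}s--Moser theorems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
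Liu and Patey showed that the thin set theorem for $n$-tuples and $k$ colors ($\ts^n_k$) implies neither the Erd\H{o}s--Moser theorem ($\emo$) nor $\ts^2_3$ once $k$ is large enough. We find the optimal bound. Let $\sum a_nx^n=x+3x^2+19x^3+150x^4+\cdots$ be the solution of $A=x+3A^2+A^3$. For every $n\ge2$, $\ts^n_k$ implies $\emo\vee\ts^2_3$ over $\omega$-models if and only if $k\le a_n$. For every $n\ge1000$, it implies $\emo$ itself over $\omega$-models if and only if $k\le a_n$. The proof of the latter uses twin-width. Some restriction on $n$ is necessary, since $\ts^3_{16}$ does not imply $\emo$.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the number of colors at which the thin set theorem stops implying the Erd\H{o}s--Moser theorem in reverse mathematics. We compute this number for all but finitely many exponents.

We use the base theory $\rca$, weak K\"onig's lemma ($\wkl$) and arithmetical comprehension ($\aca$), for which we refer to Simpson~\cite{Simpson}. An \emph{$\omega$-model} of $\rca$ is identified with a Turing ideal. A statement $\mathsf P$ implies $\mathsf Q$ \emph{over $\omega$-models} if every $\omega$-model of $\rca+\mathsf P$ satisfies $\mathsf Q$.

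\begin{definition}[Thin set and free set theorems]
$\ts^n_k$ asserts that every $c:[\omega]^n\to k$ omits a color on $[H]^n$ for some infinite set $H$. $\fs^n$ asserts that for every $c:[\omega]^n\to\omega$ there is an infinite set $H$ such that $c(\sigma)\notin H\smallsetminus\sigma$ for all $\sigma\in[H]^n$.
\end{definition}

These statements go back to Friedman and to Cholak, Giusto, Hirst and Jockusch~\cite{CGHJ}. The statement $\ts^n_2$ is Ramsey's theorem, which is equivalent to $\aca$ for $n\ge3$. Wang~\cite{Wang} discovered that $\ts^n_k$ does not imply $\aca$ for large $k$. Cholak and Patey~\cite{CP} located the threshold for cone avoidance, which is given by the Catalan numbers.

\begin{definition}[Erd\H{o}s--Moser theorem]
Given $f:[\omega]^2\to2$, a triple $x<y<z$ is \emph{cyclic} if $f(x,y)=f(y,z)\ne f(x,z)$. $\emo$ asserts that every such $f$ has an infinite set with no cyclic triple.
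\end{definition}

A coloring $f$ of pairs is \emph{stable} if $\lim_yf(x,y)$ exists for all $x$. We write $\semo$ and $\sts^2_3$ for the stable versions of $\emo$ and $\ts^2_3$. As usual, $\sads$ is the stable ascending descending sequence principle and $\coh$ is the cohesiveness principle.

The main theorem of Liu and Patey~\cite{LP} says that
\[
\wkl+\coh+\ts^2_4+(\forall n)(\exists k)\ts^n_k+(\forall n)\fs^n
\]
proves none of $\semo$, $\sts^2_3$ and $\sads$. They use a preservation property called 2-hyperimmunity, and their proof works with $k=4,20,178,2002,\dots$ for $n=2,3,4,5,\dots$. Mimouni and Patey~\cite{MP} later determined which pattern avoidance statements for 2-colorings of pairs preserve this property. Le Hou\'erou and Patey~\cite{HP} determined which of those statements imply Ramsey's theorem for pairs over $\omega$-models. We take up the following question for tuples of arbitrary size.

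\begin{quote}
$\bullet$ What is the least number of colors for which the separation of Liu and Patey holds?
\end{quote}

\subsection{Main results}

A \emph{$j$-labeled tree} is a rooted plane tree whose internal nodes have two or three children, and in which every node with two children carries a label in $\{0,\dots,j-1\}$. Let $a_n$ be the number of $3$-labeled trees with $n$ leaves. Thus $a_1=1$ and, with positive indices,
\begin{equation}\label{eq:a}
a_n=3\sum_{i+j=n}a_ia_j+\sum_{h+i+j=n}a_ha_ia_j\qquad(n\ge2).
\end{equation}
The sequence begins $1,3,19,150,1326,12558$. Our first result brings the number of colors down to $4,20,151,1327,\dots$

\begin{theorem}\label{thm:upper}
Over $\omega$-models, $\wkl+\coh+(\forall n\ge2)\ts^n_{a_n+1}+(\forall n)\fs^n$ implies neither $\semo\vee\sts^2_3$ nor $\sads$.
\end{theorem}

In no exponent can one more color be removed.

\begin{theorem}\label{thm:exact}
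For all $n,k\ge2$, the following are equivalent.
\begin{itemize}
\item[(1)] $k\le a_n$.
\item[(2)] $\ts^n_k$ implies $\emo\vee\ts^2_3$ over $\omega$-models.
\item[(3)] $\wkl+\coh+\ts^n_k+(\forall m)\fs^m$ implies $\semo\vee\sts^2_3$ over $\omega$-models.
\item[(4)] $\ts^n_k$ does not preserve 2-hyperimmunity.
\end{itemize}
\end{theorem}

This leaves room for a better separation from $\emo$ alone, through a model in which $\ts^2_3$ is true. Our main result rules this out for large exponents.

\begin{theorem}\label{thm:em}
Let $n\ge1000$ and $k\ge2$. Then $\ts^n_k$ implies $\emo$ over $\omega$-models if and only if $k\le a_n$.
\end{theorem}

For small exponents a better separation does exist.

\begin{theorem}\label{thm:small}
Over $\omega$-models, $\wkl+\coh+\ts^2_3+\ts^3_{16}$ does not imply $\semo$, whereas $\ts^3_9$ implies $\emo$.
\end{theorem}

The case of pairs, which was asked about in~\cite{LP}, arises here as a step toward triples. We do not determine the threshold for $\emo$ alone when $3\le n<1000$. The non-implications above hold a fortiori over $\rca$, but the implications are proved only over $\omega$-models.

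\subsection{Organization}

Section~\ref{sec:upper} contains the non-implications. It relies on the compactness argument of Seetapun~\cite{SS}, as developed in~\cite{Wang,CP,LP}. Section~\ref{sec:lower} completes the proofs of Theorems~\ref{thm:exact} and~\ref{thm:small}. Section~\ref{sec:em} proves Theorem~\ref{thm:em}.

\subsection{Notation}

We write $A<B$ if every element of $A$ is below every element of $B$. An \emph{$n$-set} is a set with $n$ elements. The entries of a sequence $\nu\in\omega^j$ are $\nu_1,\dots,\nu_j$. We view a 2-coloring of pairs as an ordered graph whose edges have color~$1$. Copies of ordered graphs are induced and order-preserving.

$\rt^n_{<\infty,\ell}$ asserts that every finite coloring of $[\omega]^n$ takes at most $\ell$ values on some infinite set. Over $\omega$-models it is equivalent to $\ts^n_{\ell+1}$, as one sees by merging colors and iterating. It can be applied inside any infinite set of the model, and also to tuples of size less than~$n$.

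\section{Thin sets which preserve hyperimmunity}\label{sec:upper}

Here we prove Theorem~\ref{thm:upper} and the first half of Theorem~\ref{thm:small}. Both come from one forcing construction, for which we extend the bifamilies of~\cite{LP} to any dimension.

\begin{definition}\
\begin{itemize}
\item[(1)] An \emph{$r$-family} is a set $\Hc$ of $r$-tuples of finite sets which is closed downward under coordinatewise inclusion.
\item[(2)] An \emph{$r$-array} assigns a finite set $A_\nu>\{\nu_j\}$ to each $\nu\in\omega^j$ with $1\le j\le r$. It \emph{meets} $\Hc$ if $(A_{\nu\uh1},\dots,A_{\nu\uh r})\in\Hc$ for some $\nu\in\omega^r$.
\item[(3)] Let $\Fc$ be a nonempty countable collection of families. A set $C$ is \emph{$\Fc$-tame} if each $r$-family in $\Fc$ is met by every $C$-computable $r$-array.
\item[(4)] A problem \emph{preserves $\Fc$-tameness} if for every $\Fc$-tame $C$, each $C$-computable instance has a solution $G$ such that $C\oplus G$ is $\Fc$-tame.
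\end{itemize}
\end{definition}

A problem \emph{preserves 2-hyperimmunity}, in the sense of~\cite{LP}, if it preserves $\{\Hc\}$-tameness for every 2-family $\Hc$.

We use two standard facts. First, if countably many problems preserve tameness, then every tame set lies in a countable $\omega$-model of these problems whose members are all tame. Second, $\wkl$ preserves tameness. Indeed, by the hyperimmune-free basis theorem~\cite{JS}, an infinite $C$-computable binary tree has a path $P$ such that every $C\oplus P$-computable array is included, term by term, in a $C$-computable array.

\subsection{The notion of forcing}

For this subsection and the next, fix $\Fc$, an exponent $n\ge2$ and positive integers $b_0=1,b_1,\dots,b_n$. Assume that $\rt^s_{<\infty,b_s}$ preserves tameness for $0<s<n$. Fix a tame set $C$ and a $C$-computable coloring $c:[\omega]^n\to k$. Let $\Mc\ni C$ be a countable $\omega$-model of $\wkl$ and of $\rt^s_{<\infty,b_s}$ for $0<s<n$, whose members are all tame.

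A \emph{palette} is a set $I\subseteq k$ with $|I|\le b_n$. An \emph{$I$-set} is a set whose $n$-subsets all have colors in $I$. An \emph{$I$-condition} is a pair $(F,Y)$ such that $F$ is finite, $Y\in\Mc$ is infinite, $F<Y$, and every $n$-subset of $F\cup Y$ which meets $F$ has its color in $I$. An $I$-condition $(F',Y')$ \emph{extends} it if $F\subseteq F'\subseteq F\cup Y$ and $Y'\subseteq Y$.

A \emph{functional} is a partial $C$-computable map $(F,\nu)\mapsto\Phi^F(\nu)$ on finite sets $F$ and nonempty sequences $\nu$. We require that its domain be $C$-computable, that its values persist under end extensions of $F$, and that they be finite sets above the last entry of $\nu$. If $G$ is infinite, every $C\oplus G$-computable array is obtained by applying a functional to the initial segments of~$G$.

A \emph{requirement} is a pair $(\Phi,\Hc)$ with $\Hc\in\Fc$, say an $r$-family. An $I$-condition $(F,Y)$ \emph{settles} it if one of the following holds:
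\begin{itemize}
\item for some $\nu\in\omega^r$, the tuple $(\Phi^F(\nu\uh1),\dots,\Phi^F(\nu\uh r))$ is defined and lies in $\Hc$;
\item for some $\nu$ of length between $1$ and $r$, $\Phi^{F\cup E}(\nu)$ is undefined for every finite $I$-set $E\subseteq Y$.
\end{itemize}

\begin{lemma}\label{lem:dichotomy}
One of the following holds.
\begin{itemize}
\item[(1)] There is an infinite set $G$, cohesive for the sets in $\Mc$, such that $c$ takes at most $b_n$ values on $[G]^n$ and $C\oplus G$ is tame.
\item[(2)] There is an infinite $Y\in\Mc$ such that, for each palette $I$, there are an $I$-condition $(F_I,Y)$ and a requirement $(\Phi_I,\Hc_I)$ which no extension of $(F_I,Y)$ settles.
\end{itemize}
\end{lemma}

\begin{proof}
Call an $I$-condition \emph{bad} if some requirement is settled by none of its extensions. Badness passes to extensions. Suppose that for every palette $I$ and every infinite $X\in\Mc$, there is a bad $I$-condition $(F,Y)$ with $Y\subseteq X$. Going through the palettes one at a time and shrinking the reservoir, we obtain (2).

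Otherwise, there are $I$ and $X$ such that no extension of the $I$-condition $(\emptyset,X)$ is bad. Build a descending sequence of extensions which settles every requirement, and whose reservoirs decide every set in $\Mc$. Let $G$ be the union of the stems. It is an $I$-set.

To see that $G$ is infinite, let $(F,Y)$ be a condition of the sequence. Consider a functional which is defined exactly on the finite sets with more than $|F|$ elements. Singletons are $I$-sets, so an extension of $(F,Y)$ can settle a requirement for this functional only by having a longer stem. Finally, since all requirements are settled, $C\oplus G$ is tame.
\end{proof}

\subsection{The main array}

The second alternative will be refuted by means of a single array. Write $r_I$ for the dimension of $\Hc_I$.

\begin{lemma}\label{lem:array}
Assume alternative \textup{(2)} of Lemma~\ref{lem:dichotomy}, and let $d\ge1$. There is a $d$-array $(A_\nu)$ in $\Mc$ such that for every $\nu\in\omega^d$ there are sets $S_1<\dots<S_{d+1}$ with the following properties.
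\begin{itemize}
\item[(a)] If $s_1+\dots+s_{d+1}=n$ and all $s_j<n$, then the $n$-sets having $s_j$ points in $S_j$ for every $j$ take at most $\prod_jb_{s_j}$ colors.
\item[(b)] Let $I$ be a palette, $r=r_I$ and $i_1<\dots<i_{r+1}\le d+1$. Suppose that every $n$-subset of $S_{i_1}\cup\dots\cup S_{i_{r+1}}$ which meets at least two of these sets has its color in $I$. Suppose also that $i_{r+1}=d+1$ or that $\Hc_I$ is computable. Then $(A_{\nu\uh i_1},\dots,A_{\nu\uh i_r})\notin\Hc_I$.
\end{itemize}
\end{lemma}

\begin{proof}
We define finite blocks $B_\nu\subseteq Y$ by induction on the length $j\le d$ of $\nu$, with $B_{\nu\uh1}<\dots<B_{\nu\uh j}$.

An \emph{$I$-chain} along $\nu$ consists of indices $i_1<\dots<i_t$, where $0\le t\le r_I$, and of sets $E_u\subseteq B_{\nu\uh i_u}$. We require that $E=E_1\cup\dots\cup E_t$ be an $I$-set and that all the \emph{outputs}
\[
O_u=\Phi_I^{F_I\cup E_1\cup\dots\cup E_u}(\nu_{i_1},\dots,\nu_{i_u})\qquad(1\le u\le t)
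\]
be defined.

\medskip
\emph{Good sets.} Suppose that $B_{\nu\uh i}$ is defined for $i<j$. Let $D$ be the union of these blocks, and let $Y_\nu$ be the part of $Y$ above $D$. A finite set $S\subseteq Y_\nu$ is \emph{good} if for every palette $I$ and every $I$-chain with indices below $j$, one of the following holds:
\begin{itemize}
\item[(i)] some $n$-subset of $E\cup S$ meets both $E$ and $S$ and has its color outside $I$;
\item[(ii)] $t<r_I$, and there is $E'\subseteq S$ such that $E\cup E'$ is an $I$-set and $\Phi_I^{F_I\cup E\cup E'}(\nu_{i_1},\dots,\nu_{i_t},\nu_j)$ is defined;
\item[(iii)] $t=r_I$ and, if $\Hc_I$ is computable, $(O_1,\dots,O_t)\notin\Hc_I$.
\end{itemize}
Goodness is decidable in $C\oplus Y$.

Every infinite $Y'\subseteq Y_\nu$ in $\Mc$ has a good initial segment. Indeed, fix a chain for which no initial segment satisfies (i). Then $(F_I\cup E,Y')$ extends $(F_I,Y)$, so it does not settle $(\Phi_I,\Hc_I)$. Hence (ii) or (iii) holds for some initial segment. There are finitely many chains, and each alternative passes to supersets.

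\medskip
\emph{Defining $B_\nu$ and $A_\nu$.} Let $K$ be the set of all maps which assign a subset of $k$ to each tuple $(\rho,s_{j+1},\dots,s_{d+1})$ with $\rho\subseteq D$ and all $s_i<n$. Given a coloring $h$ of the nonempty sets of size less than $n$, call $S$ \emph{$h$-thin} if $h$ takes at most $b_s$ values on $[S]^s$ for $0<s<n$.

There is a finite $B\subseteq Y_\nu$ such that every $K$-valued coloring $h$ on $B$ admits a good $h$-thin subset of $B$. If not, $\wkl$ would give a $K$-valued coloring $h\in\Mc$ on $Y_\nu$ with no finite good $h$-thin set. But $\Mc$ contains an infinite $h$-thin subset of $Y_\nu$, and this set has a good initial segment.

Let $B_\nu$ be the first such $B$ that we find. Let $A_\nu$ be the union of the last outputs of all $I$-chains with last index $j$, for all palettes $I$. This is a $C\oplus Y$-computable array.

\medskip
\emph{Choosing the sets $S_j$.} Fix $\nu\in\omega^d$. We choose $S_{d+1},S_d,\dots,S_1$ in this order. At step $j$, let $D$ be the union of the blocks $B_{\nu\uh i}$ with $i<j$. For $\sigma$ above $D$, let $h_j(\sigma)$ send $(\rho,s_{j+1},\dots,s_{d+1})$ to the set of colors of the $n$-sets $\rho\cup\sigma\cup\tau$, where $\tau$ consists of $s_i$ points of $S_i$ for each $i>j$.

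The coloring $h_{d+1}$ is in $\Mc$, so we can take $S_{d+1}\in\Mc$ to be an infinite $h_{d+1}$-thin subset of $Y$ above all the blocks. For $j\le d$, take $S_j$ to be a good $h_j$-thin subset of $B_{\nu\uh j}$.

We claim that for each $\rho\subseteq D$ and all $s_j,\dots,s_{d+1}<n$, the $n$-sets obtained by adding to $\rho$ exactly $s_i$ points of $S_i$ for each $i\ge j$ take at most $\prod_{i\ge j}b_{s_i}$ colors. This goes by downward induction on $j$. The map $h_j$ takes at most $b_{s_j}$ values on $[S_j]^{s_j}$. Each value $h_j(\sigma)$ contributes at most $\prod_{i>j}b_{s_i}$ colors, by the claim for $\rho\cup\sigma$. The case $j=1$ is (a).

For (b), build an $I$-chain with indices $i_1,\dots,i_r$ and $E_u\subseteq S_{i_u}$. This is possible because at each step the hypothesis excludes (i), so that (ii) holds. If $i_{r+1}=d+1$, then $(F_I\cup E,S_{d+1})$ extends $(F_I,Y)$, whence $(O_1,\dots,O_r)\notin\Hc_I$. Otherwise $\Hc_I$ is computable, and we reach the same conclusion from (iii) for $S_{i_{r+1}}$. Since $O_u\subseteq A_{\nu\uh i_u}$, downward closure gives (b).
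\end{proof}

\subsection{$\ts^n_{a_n+1}$ preserves 2-hyperimmunity}

\begin{theorem}\label{thm:pres}
For every $n\ge1$, $\rt^n_{<\infty,a_n}$ preserves 2-hyperimmunity.
\end{theorem}

\begin{proof}
For $n=1$, every instance computes a solution. Let $n\ge2$ and assume the result for smaller exponents. Take $\Fc=\{\Hc\}$ for a 2-family $\Hc$, and $b_s=a_s$ for $s\ge1$.

Suppose that alternative (2) of Lemma~\ref{lem:dichotomy} holds, and apply Lemma~\ref{lem:array} with $d=2$. The array is in $\Mc$, so it meets $\Hc$ at some $\nu$. Let $I$ be the set of colors of the $n$-subsets of $S_1\cup S_2\cup S_3$ which meet at least two of these sets. By (a) and \eqref{eq:a}, we have $|I|\le a_n$. So $I$ is a palette, and (b) gives $(A_{\nu\uh1},A_\nu)\notin\Hc$, a contradiction. Hence alternative (1) holds.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
We use three results from \cite[Section~2]{LP}.
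\begin{itemize}
\item $\coh$ and each $\fs^n$ preserve 2-hyperimmunity.
\item $\sads$ does not preserve 2-hyperimmunity.
\item There is a computable stable $g:[\omega]^2\to3$ such that $\emptyset$ is $\{\Hc_g\}$-tame. Here $\Hc_g$ consists of the pairs $E<F$ such that $g=0$ on $E\times F$, and $\lim_zg(x,z)$ equals $1$ for $x\in E$ and $2$ for $x\in F$.
\end{itemize}
By the first item and Theorem~\ref{thm:pres}, all the principles in the hypothesis preserve 2-hyperimmunity. By the second item, they do not imply $\sads$ over $\omega$-models.

They also have an $\omega$-model whose members are all $\{\Hc_g\}$-tame. Let $G$ be an infinite set in this model. An array of singletons from $G$ meets $\Hc_g$, so there are $x<y<z$ in $G$ with $g(x,y)=0$, $g(x,z)=1$ and $g(y,z)=2$. Thus $g$ omits no color on $G$. Moreover, this triple is cyclic for the stable 2-coloring which merges the colors $0$ and $2$. Both $\sts^2_3$ and $\semo$ therefore fail.
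\end{proof}

\subsection{$\ts^3_{16}$ does not imply $\semo$}\label{sub:small}

Let $Z$ be a $\Delta^0_2$ 1-generic set with computable approximation $(Z_s)$, and put $f(x,s)=Z_s(x)$. This coloring is computable and stable. For an ordered graph $p$ on $\{1,\dots,r\}$, let $\Hc_p$ consist of the tuples $(E_1,\dots,E_r)$ such that, for all $i<j$, we have $E_i<E_j$ and $f=p(i,j)$ on $E_i\times E_j$. Similar configurations are used in~\cite{MP}. Let $\Fc$ be the collection of all $\Hc_p$ with $p$ triangle-free.

\begin{lemma}\label{lem:generic}
The empty set is $\Fc$-tame.
\end{lemma}

\begin{proof}
We show by induction on $r$ that every computable $r$-array meets $\Hc_p$ at sequences whose entries all exceed a given bound. This is clear for $r=1$.

For $r>1$, let $p^-$ be $p$ without its last vertex. Consider the sequences $\nu\in\omega^{r-1}$ with entries above the bound at which the array meets $\Hc_{p^-}$. Consider the binary strings which, for some such $\nu$, take the value $p(i,r)$ on $A_{\nu\uh i}$ for every $i<r$. These strings form a c.e.\ set, which is dense by the induction hypothesis. So $Z$ extends one of them. Appending a large enough entry to the corresponding $\nu$ gives the required sequence.
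\end{proof}

We use the following case of the Ne\v{s}et\v{r}il--R\"odl theorem~\cite{NR}. For all finite ordered triangle-free graphs $q,p$ and every $K$, there is a finite ordered triangle-free graph $H$ such that any $K$-coloring of the copies of $q$ in $H$ is constant inside some copy of~$p$.

\begin{lemma}\label{lem:fifteen}
$\coh$, $\rt^2_{<\infty,2}$ and $\rt^3_{<\infty,15}$ preserve $\Fc$-tameness.
\end{lemma}

\begin{proof}
Put $b_1=1$, $b_2=2$ and $b_3=15$. We refute alternative (2) of Lemma~\ref{lem:dichotomy}, first for $n=2$ and then for $n=3$. Alternative (1) then gives all three assertions.

Write $\Hc_I=\Hc_{p_I}$. Let $p$ be the disjoint union of the graphs $p_I$, followed by an isolated vertex. Iterating the Ne\v{s}et\v{r}il--R\"odl theorem, choose a triangle-free $H$ on $\{1,\dots,d\}$ with the following property. For any $2^k$-coloring of the vertex sets of size between $2$ and $n$, there is a copy of $p$ in which the color of such a set depends only on the ordered graph it induces.

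The $d$-array of Lemma~\ref{lem:array} meets $\Hc_H$ at some $\nu$. Color a vertex set $J$ by the set of $c$-colors of the $n$-subsets of $\bigcup_{j\in J}S_j$ which meet every $S_j$ with $j\in J$. Take a copy of $p$ as above, and let $I$ be the union of the sets of colors which occur in it.

There are $2$ ordered graphs on two vertices, and $7$ triangle-free ordered graphs on three vertices. By (a), we get $|I|\le2$ if $n=2$, and
\[
|I|\le2(b_1b_2+b_2b_1)+7=15
\]
if $n=3$. So $I$ is a palette. Our copy of $p$ contains a copy $i_1<\dots<i_r$ of $p_I$, followed by a vertex $i_{r+1}$. Since $\Hc_{p_I}$ is computable, (b) gives $(A_{\nu\uh i_1},\dots,A_{\nu\uh i_r})\notin\Hc_{p_I}$. This contradicts the choice of $\nu$.
\end{proof}

By the two lemmas, $\wkl+\coh+\ts^2_3+\ts^3_{16}$ has an $\omega$-model whose members are all $\Fc$-tame. Let $p$ be the path with edges $\{1,2\}$ and $\{2,3\}$. In any infinite set of the model, an array of singletons meets $\Hc_p$, which gives a cyclic triple. So $\semo$ fails, and the first half of Theorem~\ref{thm:small} is proved.

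\section{$\ts^n_{a_n}$ implies $\emo$ or $\ts^2_3$}\label{sec:lower}

The lower bounds come from the following theorem.

\begin{theorem}\label{thm:lower}
Let $n\ge2$, and let $\Mc$ be an $\omega$-model of $\rt^n_{<\infty,\ell}$ in which $\emo$ fails. Suppose that $\Mc$ contains a coloring $g:[\omega]^2\to j$ which takes all $j$ values on every infinite set of $\Mc$. Then $\ell$ is at least the number of $j$-labeled trees with $n$ leaves.
\end{theorem}

For the rest of the paper, $\Mc$ is an $\omega$-model in which $\emo$ fails. \emph{All infinite sets, sequences and colorings, and all properties of finite sets, are understood to belong to $\Mc$.} A property of nonempty finite sets is \emph{persistent in $X$} if every infinite subset of $X$ has a finite subset with this property.

Fix $f:[\omega]^2\to2$ such that cyclic triples are persistent in $\omega$. Then both colors of $f$ are persistent too. Note that if a finite disjunction is persistent in an infinite set $X$, then one of the disjuncts is persistent in some infinite subset of $X$.

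\subsection{Shapes and block sequences}

Since $\aca$ implies $\emo$, there is an injection $w:\omega\to\omega$ in $\Mc$ whose range is not in $\Mc$. For $x<y$, put
\[
\delta(x,y)=\min\{w(s):x\le s<y\}.
\]
For a nonempty finite set $\sigma$, put $\delta(\sigma)=\delta(\min\sigma,\max\sigma)$, with $\delta(\sigma)=\infty$ for singletons. Since $w$ is injective, $\delta(\sigma)$ tends to infinity with $\min\sigma$.

Write $\rho\ll\tau$ if $\rho<\tau$ and $\delta(\max\rho,\min\tau)<\min(\delta(\rho),\delta(\tau))$. This relation passes to nonempty subsets. Every finite $\sigma$ with at least two elements splits uniquely into \emph{halves} $\sigma^L\ll\sigma^R$, by cutting at the gap where $\delta$ is least. Splitting repeatedly yields a binary tree with leaf set $\sigma$, which we call the \emph{shape} of $\sigma$. Shapes play the role of the largeness graphs of Cholak and Patey~\cite{CP}.

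\begin{definition}
A \emph{block sequence} for a coloring $h$ of pairs is an infinite sequence of nonempty finite sets $B_0,B_1,\dots$ such that, whenever $i<i'$, we have $B_i\ll B_{i'}$, and $h(x,\cdot)$ is constant on $B_{i'}$ for each $x\in B_i$.
\end{definition}

In a block sequence, the value of $\delta$ between two blocks does not depend on the points chosen, and it is smaller than the values inside either block. Suppose that $\sigma$ consists of points from distinct blocks, and that each point is replaced by a nonempty subset of its block. Then the new shape is obtained by substituting the shapes of these subsets for the leaves of the shape of $\sigma$.

\begin{lemma}\label{lem:blocks}
Let $P$ be persistent in an infinite set $Y$.
\begin{itemize}
\item[(a)] For every finite coloring $h$ of pairs, $Y$ contains a block sequence for $h$ whose blocks satisfy $P$.
\item[(b)] If $P$ is a property of $(r+1)$-sets, there is $\rho\in[Y]^r$ such that $\rho\cup\{z\}$ satisfies $P$ for infinitely many $z\in Y$.
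\item[(c)] There is an infinite set each of whose elements is the minimum of a subset of $Y$ satisfying $P$. Consequently, if $P_1,\dots,P_r$ are persistent in $Y$, then so is the property of being a union of $r$ sets with a common minimum which satisfy $P_1,\dots,P_r$, respectively.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Suppose that we have chosen $B_0,\dots,B_{i-1}$ and a number $t>\max B_{i-1}$ with $e:=\delta(\max B_{i-1},t)<\delta(B_{i-1})$. For $i=0$, take $t=e=0$. Search for a set $B_i\subseteq Y$ above $t$ and a number $t'>\max B_i$ such that:
\begin{itemize}
\item $B_i$ satisfies $P$;
\item $h(x,\cdot)$ is constant on $B_i$ for each $x$ in an earlier block;
\item $\delta(B_i)>e$ and $\delta(B_i)>\delta(\max B_i,t')$.
\end{itemize}
This ensures $B_{i-1}\ll B_i$, and the relation for nonconsecutive blocks follows.

It remains to see that the search halts. By the pigeonhole principle, the second item holds for all subsets of some infinite $Y'\subseteq Y$ above $t$. For each $u\ge e$, we can effectively find $B(u)\subseteq Y'$ satisfying $P$ with $\delta(B(u))>u$. If $w(s)>u$ for all $u\ge e$ and all $s\ge\max B(u)$, then the range of $w$ is in $\Mc$. So $w(s)\le u$ for some such $u$ and $s$. Then $B(u)$ and $t'=s+1$ are as required.

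(b) Otherwise, a greedy search builds an infinite subset of $Y$ with no subset satisfying $P$.

(c) The set of these minima is infinite and c.e.\ in a member of $\Mc$, so it has an infinite subset in $\Mc$. For the second assertion, apply this to $P_1,\dots,P_r$ in turn, each time inside the set obtained before.
\end{proof}

\subsection{Coloring by trees}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
A triple $x<y<z$ is \emph{left} if $\{x,y\}\ll\{z\}$, and \emph{right} if $\{x\}\ll\{y,z\}$. Choose an infinite set $X$ in which either left cyclic triples or right cyclic triples are persistent. Accordingly, we speak of the \emph{left case} or the \emph{right case}.

We assign a $j$-labeled tree $T(\sigma)$ with $|\sigma|$ leaves to each nonempty finite $\sigma$. Singletons get the tree with one node. For larger $\sigma$, put
\[
(\rho_1,\rho_2,\rho_3)=
\begin{cases}
(\sigma^{LL},\sigma^{LR},\sigma^R)&\text{in the left case,}\\
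(\sigma^L,\sigma^{RL},\sigma^{RR})&\text{in the right case.}
\end{cases}
\]
If these sets are defined and their minima form a cyclic triple, then the root of $T(\sigma)$ has the three subtrees $T(\rho_1),T(\rho_2),T(\rho_3)$. Otherwise the root has label $g(\min\sigma^L,\min\sigma^R)$ and the two subtrees $T(\sigma^L),T(\sigma^R)$. We call $T(\sigma)$ the \emph{type} of $\sigma$.

We prove, by induction on the number of leaves, that every $j$-labeled tree $T$ is a persistent type in $X$. The theorem then follows by applying $\rt^n_{<\infty,\ell}$ to the coloring of $[X]^n$ by types.

The tree with one node is trivial. Let $T$ be larger, and let $Y\subseteq X$ be infinite. By the induction hypothesis and Lemma~\ref{lem:blocks}(a,c), $Y$ contains a block sequence $(B_i)$ for the pair $(f,g)$ with the following property. For each tree with fewer leaves than $T$, each block has a subset of this type which contains the minimum of the block.

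\medskip
\emph{Case 1: the root of $T$ has three subtrees.} Among the minima of the blocks, find a cyclic triple which is left or right according to the case we are in. In the three blocks, take subsets of the three required types which contain the minima. Their union has type $T$.

\medskip
In the remaining cases, the root has label $b$ and subtrees $T_1,T_2$.

\medskip
\emph{Case 2: we are in the right case, or $T_1$ has one node.} Choose $i<i'$ with $g(\min B_i,\min B_{i'})=b$. Take subsets of $B_i$ and $B_{i'}$, of types $T_1$ and $T_2$, which contain the minima. Let $\sigma$ be their union. In the right case, $f(\min\sigma^L,\cdot)$ is constant on $\sigma^R$, so the triple tested in the definition of $T(\sigma)$ cannot be cyclic. In the left case, no triple is tested. Hence $T(\sigma)=T$.

\medskip
\emph{Case 3: we are in the left case, and $T_1$ has several leaves.} Let $T'$ be the last subtree of the root of $T_1$. Call $(\rho,z)$ a \emph{head} if $\rho\ll\{z\}$ and $T(\rho\cup\{z\})$ is $T_1$ with $T'$ replaced by a leaf. In the left case, $T(\sigma)$ depends on $\sigma^R$ only through $\min\sigma^R$ and through the last subtree $T(\sigma^R)$. Therefore heads are persistent in $X$, because $T_1$ is. Moreover, $\rho\cup\tau$ has type $T_1$ whenever $(\rho,\min\tau)$ is a head, $\rho\ll\tau$ and $T(\tau)=T'$.

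Let $Z\subseteq Y$ be infinite. By Lemma~\ref{lem:blocks}(b), there are $\rho\subseteq Z$ and an infinite $Z'\subseteq Z$ such that $(\rho,z)$ is a head for all $z\in Z'$. After removing finitely many points from $Z'$, we have $\rho\ll\tau$ for all nonempty finite $\tau\subseteq Z'$. By Lemma~\ref{lem:blocks}(c), there is an infinite set $Z''$ of minima of subsets of $Z'$ of type $T'$. Repeat this inside $Z''$, and so on. The minima of the successive sets $\rho$ give points $v_1<\dots<v_{2\ell+1}$ such that
\begin{quote}
$(*)$ any two of the points are the minima of the halves of a set of type $T_1$.
\end{quote}

Consequently $Y$ contains a block sequence $(B'_i)$ for $(f,g)$ in which each $B'_i$ contains a set of type $T_2$, points $v^i_1<\dots<v^i_{2\ell+1}$, and sets witnessing $(*)$ for these points. Color $i<i'$ by the vector whose $a$-th coordinate is the value of $g(v^i_a,\cdot)$ on $B'_{i'}$. Pass to a subsequence on which at most $\ell$ vectors occur.

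For each $a$, the coloring $g$ takes the value $b$ on the infinite set of the points $v^i_a$ of the subsequence. So one of the vectors has $b$ in coordinate $a$. Since there are $2\ell+1$ coordinates, some vector has $b$ in three coordinates. Fix $i<i'$ with this vector. Two of the three corresponding points of $B'_i$, say $v<v'$, have the same $f$-color toward $B'_{i'}$.

Take $\sigma_1\subseteq B'_i$ of type $T_1$ whose halves have minima $v$ and $v'$, and take $\sigma_2\subseteq B'_{i'}$ of type $T_2$. The triple $v,v',\min\sigma_2$ is not cyclic, and $g(v,\min\sigma_2)=b$. Hence $\sigma_1\cup\sigma_2$ has type $T$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
Theorem~\ref{thm:lower} with $j=3$ and $\ell=k-1$ gives (1)$\Rightarrow$(2). The implication (2)$\Rightarrow$(3) is trivial. Theorems~\ref{thm:upper} and~\ref{thm:pres} give (3)$\Rightarrow$(1) and (4)$\Rightarrow$(1). Finally, if $\ts^n_k$ preserves 2-hyperimmunity, then the proof of Theorem~\ref{thm:upper} provides an $\omega$-model of it in which $\semo$ and $\sts^2_3$ fail. So (2)$\Rightarrow$(4).
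\end{proof}

Theorem~\ref{thm:lower} also applies with $g=f$ and $j=2$. There are nine $2$-labeled trees with three leaves, so $\ts^3_9$ implies $\emo$ over $\omega$-models. This is the second half of Theorem~\ref{thm:small}.

\section{$\ts^n_{a_n}$ implies $\emo$ for large exponents}\label{sec:em}

We turn to Theorem~\ref{thm:em}. After Theorems~\ref{thm:upper} and~\ref{thm:exact}, it remains to exclude a model of $\ts^n_{a_n}+\ts^2_3+\neg\emo$. The idea is that a set with few $n$-vertex subgraphs has bounded twin-width. This yields an auxiliary coloring of pairs which, together with $\ts^2_3$, produces too many kinds of $n$-sets.

\subsection{Finite combinatorics}

Two disjoint vertex sets of a graph are \emph{mixed} if there are both an edge and a non-edge between them. A finite graph has \emph{twin-width} at most $t$ if one can pass from the partition with one part to the partition into singletons, splitting one part in two at each step, so that every part is always mixed with at most $t$ other parts.

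\begin{theorem}[Bonnet, Giocanti, Ossona de Mendez, Simon, Thomass\'e and Toru\'nczyk~\cite{TW4}]\label{thm:tww}
Let $\mathcal C$ be a class of finite ordered graphs which is closed under induced subgraphs. Either the graphs in $\mathcal C$ have bounded twin-width, or for every $n$ the class contains at least $\lfloor n/2\rfloor!$ nonisomorphic ordered graphs on $n$ vertices.
\end{theorem}

The next lemma colors greedily along a sequence of splits, as in the proof that classes of bounded twin-width are $\chi$-bounded~\cite{TW3}.

\begin{lemma}\label{lem:chi}
If a finite ordered graph has twin-width at most $t$, there is a coloring $\chi$ of its pairs with $2t+2$ colors such that $\chi(x,y)\ne\chi(y,z)$ for every cyclic triple $x<y<z$.
\end{lemma}

\begin{proof}
Say that step $i$ splits $V_i$ into the sides $V_i^0$ and $V_i^1$. Just before this step, at most $t$ parts are mixed with $V_i$. Each of them was separated from $V_i$ at a unique earlier step. Inductively choose $\kappa(i)\le t$ different from the values of $\kappa$ at these earlier steps. For $x<y$, put $\chi(x,y)=(\kappa(i),\varepsilon)$, where step $i$ separates $x$ from $y$ and $x\in V_i^\varepsilon$.

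Let $x<y<z$ be cyclic. Let step $i$ separate $x$ from $y$, and let step $i'$ separate $y$ from $z$. If $i=i'$, the second coordinates of $\chi(x,y)$ and $\chi(y,z)$ differ. If $i<i'$, then $y,z\in V_{i'}$, and $x$ is adjacent to exactly one of them. So the part containing $x$ is mixed with $V_{i'}$, and it was separated from $V_{i'}$ at step $i$. Hence $\kappa(i)\ne\kappa(i')$. The case $i'<i$ is symmetric, since $z$ is adjacent to exactly one of $x,y$.
\end{proof}

We also need a standard Ramsey property of trees. Let $W_N=\{1,2,3,4\}^N$, ordered lexicographically. A \emph{subtree} of height $0$ is a set containing a single word. A subtree of height $r+1$ is obtained by choosing a prefix $v$, called a \emph{branching node}, and for each letter $a$ a subtree of height $r$ whose words begin with $va$. A subtree of height $r$ is naturally identified with $W_r$.

\begin{lemma}\label{lem:ramsey}
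For all $K$ and $r$ there is $N$ with the following property. For every $K$-coloring $\chi$ of $[W_N]^2$, there are a subtree of height $r$ and a map $\chi_0$ such that $\chi(x,y)=\chi_0(a,b)$ whenever two words $x<y$ of the subtree first differ in the letters $a<b$.
\end{lemma}

\begin{proof}
First color the words of $W_{Kr}$ with $K$ colors. Either every prefix of length $r$ extends to a word of the first color, or some such prefix has no extension of this color. By induction on $K$, there is a monochromatic subtree of height $r$.

It follows that for large $N$, any $K$-coloring of $W_N\times W_N$ is constant on a product of two subtrees of height $r$. Indeed, fix a subtree of height $Kr$ in the first factor. Color each word of the second factor by its vector of colors toward this subtree, and take a monochromatic subtree of height $r$. Then apply the previous paragraph in the first factor.

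Apply this to the six pairs of directions at the root, and continue recursively. For large $N$, we get a subtree of any prescribed height in which each branching node has its own map $\chi_0$. Label the node by this map. There are $L=K^6$ possible labels.

Finally, a labeled tree of height $r_1+\dots+r_L$ has, for some $i$, a subtree of height $r_i$ whose branching nodes all have label $i$. This is trivial if some $r_i$ is $0$. Otherwise, let $i$ be the label of the root, and apply induction in the four directions with $r_i$ decreased by one. Either some direction gives a subtree for another label, or the four subtrees combine with the root.
\end{proof}

Let $u_m$ be the number of rooted plane trees with $m$ leaves which have three kinds of binary nodes, two kinds of ternary nodes, and no other internal nodes.

\begin{lemma}\label{lem:numbers}
For $n\ge1000$, each of $\lfloor n/2\rfloor!$, $16^{n-2}/n^2$ and $u_{n-1}$ is greater than $a_n$.
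\end{lemma}

\begin{proof}
Lagrange inversion gives
\[
a_n=\tfrac1n[t^{n-1}](1-3t-t^2)^{-n},\qquad u_m=\tfrac1m[t^{m-1}](1-3t-2t^2)^{-m}.
\]
Evaluating the first series at $t=1/6$, we get $a_n\le(216/17)^n/(6n)<13^n$. For $h=\lfloor n/2\rfloor\ge500$, we have $h!\ge(h/e)^h\ge183^h>13^{2h+1}\ge13^n$. Also $16^{n-2}/n^2>13^n$.

For the third bound, keep one term of the second coefficient:
\[
u_{12q+1}\ge\frac{3^{10q}\,2^q}{12q+1}\cdot\frac{(23q)!}{(12q)!\,(10q)!\,q!}
\ge\frac{\theta^q}{(12q+1)(23q+1)^2},
\qquad\theta=\frac{2\cdot3^{10}\cdot23^{23}}{12^{12}\cdot10^{10}}.
\]
The second inequality holds because the term with exponents $(12q,10q,q)$ is the largest of the at most $(23q+1)^2$ terms in the expansion of $(12+10+1)^{23q}$. Now $\ln\theta>30.95$ and $12\ln(216/17)<30.51$, so $\theta>\frac32(216/17)^{12}$.

Write $n=12q+2+r$ with $0\le r\le11$, so that $q\ge83$. Since $u_{m+1}\ge6u_m$ for $m\ge2$, we obtain
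\[
\frac{u_{n-1}}{a_n}\ge\frac{6\,(3/2)^q}{(23q+1)^2(216/17)^2(36/17)^r}
\ge\frac{(3/2)^q}{2\cdot10^5\,(23q+1)^2}>1.\qedhere
\]
\end{proof}

\subsection{Counting the colors}

Let $n\ge1000$, and suppose for a contradiction that $\Mc$ satisfies $\ts^n_{a_n}$. We keep $f$ and $\delta$ from Section~\ref{sec:lower}. By Theorem~\ref{thm:exact}, $\Mc$ satisfies $\ts^2_3$. So every finite coloring of pairs takes at most two values on some infinite subset of any given infinite set.

Color each $n$-set by the ordered graph that $f$ induces on it. There is an infinite set $X$ on which fewer than $a_n$ such graphs occur. By Lemma~\ref{lem:numbers} and Theorem~\ref{thm:tww}, the finite subgraphs of $X$ have twin-width at most some fixed $t$. For each $z$, let $\chi_z$ be the first coloring of the pairs of $X\cap[0,z)$ which satisfies Lemma~\ref{lem:chi}. The sequence $(\chi_z)$ is in $\Mc$, as it is found by exhaustive search.

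Put $m=n-1$. For $\sigma\in[X]^m$ and $z\in X$ above $\sigma$, let $c(\sigma,z)$ record, up to order isomorphism,
\begin{itemize}
\item the restriction of $f$ to $\sigma\cup\{z\}$,
\item the shape of $\sigma$,
\item the restriction of $\chi_z$ to $\sigma$.
\end{itemize}
This is a finite coloring of $[X]^n$. Fix an infinite $Y\subseteq X$ on which it takes fewer than $a_n$ values.

A \emph{twisted sequence} is a block sequence for $f$ with two-element blocks $\{x_i,x'_i\}$, such that $f(x_i,y)\ne f(x'_i,y)$ for every $y$ in a later block. Together with Lemma~\ref{lem:numbers}, the next two lemmas contradict the choice of $Y$. They therefore finish the proof of Theorem~\ref{thm:em}.

\begin{lemma}\label{lem:twisted}
If $Y$ contains a twisted sequence, then $c$ takes at least $16^{n-2}/n^2$ values on $Y$.
\end{lemma}

\begin{proof}
Colors are added modulo $2$. Call a nonempty finite set $U$ \emph{$r$-rich} if the following holds. For every $s:U\to2$, and every binary tree with at most $r$ leaves whose internal nodes have labels in $\{0,1\}$, there is $\sigma\subseteq U$ of this shape with $\min\sigma=\min U$, in which each internal node $\tau\subseteq\sigma$ has the label
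\[
f(\min\tau^L,\min\tau^R)+s(\min\tau).
\]

Being $r$-rich is persistent, by induction on $r$. Singletons are $1$-rich. Suppose that $r$-richness is persistent, and let $b<2$. By Lemma~\ref{lem:blocks}(a) and the persistence of the color $b$, it is persistent to be the union of $r$-rich sets $U^b_1\ll U^b_2$ with $f(\min U^b_1,\min U^b_2)=b$. By Lemma~\ref{lem:blocks}(c), we can find such sets for both values of $b$, with $\min U^0_1=\min U^1_1$. The union $U$ of all four sets is $(r+1)$-rich. Indeed, to obtain the root label $\lambda$, realize the two subtrees in $U^b_1$ and $U^b_2$ for $b=\lambda+s(\min U)$.

Take an $m$-rich set $U\subseteq\{x_i:i\in\omega\}$, and a point $z$ in a later block of the twisted sequence. Put $s(x)=f(x,z)$. Consider any binary tree with $m$ leaves in which both the internal nodes and the leaves have labels in $\{0,1\}$. Choose $\sigma\subseteq U$ which realizes the shape and the internal labels. Replace each $x\in\sigma$ by the point $\tilde x$ of its block for which $f(\tilde x,z)$ is the label of the leaf $x$. The resulting set $\tilde\sigma$ has the same shape as $\sigma$, and for $x<y$ in $\sigma$,
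\[
f(\tilde x,\tilde y)+f(\tilde x,z)=f(x,y)+f(x,z).
\]
So $c(\tilde\sigma,z)$ determines the tree and all its labels. The number of these labeled trees is
\[
2^{2m-1}\cdot\frac1m\binom{2m-2}{m-1}\ge\frac{16^{n-2}}{n^2}.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:untwisted}
If $Y$ contains no twisted sequence, then $c$ takes at least $u_{n-1}$ values on $Y$.
\end{lemma}

\begin{proof}
The \emph{pattern} of a finite set consists of its ordered graph and its shape. For patterns $P$ and $R$, let $P[R]$ be the result of substituting $R$ for each vertex of $P$. Between two copies of $R$, all pairs get the color of the corresponding pair in $P$.

\medskip
\emph{Step 1: if $P$ and $R$ are persistent in some $Y'\subseteq Y$, then so is $P[R]$.} In a given infinite subset of $Y'$, take a block sequence $(B_i)$ for $f$ consisting of copies of $R$. Color $i<i'$ by the vector of the $f$-colors from the successive points of $B_i$ to $B_{i'}$. By $\ts^2_3$, pass to a subsequence on which at most two vectors occur.

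Every coordinate takes both values, since both colors of $f$ are persistent. So the two vectors are complementary. If they were not constant, two coordinates would give a twisted sequence. Hence $f$ is constant on each $B_i\times B_{i'}$. The minima of the blocks contain a copy of $P$, and the union of the corresponding blocks is a copy of $P[R]$.

\medskip
\emph{Step 2: every infinite $Z\subseteq Y$ contains $x_1<x_2<x_3<x_4$ such that $x_1,x_2,x_3$ and $x_2,x_3,x_4$ are both cyclic.} Mark a pair $y<y'$ of $Z$ if $x,y,y'$ is cyclic for some $x<y$ in $Z$. By $\ts^2_3$ and the persistence of both colors, there is an infinite subset of $Z$ on which the color of a pair determines whether it is marked. Take a cyclic triple $x_2<x_3<x_4$ in this subset. The pair $x_3,x_4$ is marked and $f(x_2,x_3)=f(x_3,x_4)$. So the pair $x_2,x_3$ is marked too, which gives $x_1$.

\medskip
\emph{Step 3: counting.} By Step 2, there are an infinite $Y'\subseteq Y$ and a pattern $Q$ on $\{1,2,3,4\}$, persistent in $Y'$, in which $1,2,3$ and $2,3,4$ are cyclic. Let $N$ be given by Lemma~\ref{lem:ramsey} for $K=2t+2$ and $r=m$. By Step 1, $Y'$ contains a copy of the $N$-fold substitution $Q[Q[\cdots Q]]$. Identify this copy with $W_N$, so that $f(x,y)=Q(a,b)$ when $x<y$ first differ in the letters $a<b$.

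Fix $z\in Y$ above this copy. Lemma~\ref{lem:ramsey}, applied to $\chi_z$, gives a subtree of height $m$ and a map $\chi_0$. Put $\lambda(a,b)=(Q(a,b),\chi_0(a,b))$. We have $Q(1,2)=Q(2,3)\ne Q(1,3)$. By the choice of $\chi_z$, we also have $\chi_0(1,2)\ne\chi_0(2,3)$. Thus
\begin{equation}\label{eq:labels}
\lambda(1,2),\ \lambda(2,3),\ \lambda(1,3)\ \text{are pairwise distinct.}
\end{equation}

Consider the plane trees with $m$ leaves in which each internal node is labeled by one of the sets
\[
\{1,2\},\quad\{2,3\},\quad\{1,3\},\quad\{1,2,3\},\quad\{2,3,4\},
\]
and has as many children as its label has elements. There are $u_m$ such trees. Each has height less than $m$, so it embeds in our subtree, with the children of every node following the directions listed in its label. The leaves give a set $\sigma\in[Y]^m$. It suffices to recover the tree from $c(\sigma,z)$.

The children of the root partition $\sigma$ into two or three intervals. Two intervals are necessarily $\sigma^L$ and $\sigma^R$, and then $f$ is constant on $\sigma^L\times\sigma^R$. Three intervals are arranged as a cyclic triple, and there are two possibilities.
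\begin{itemize}
\item They are $\sigma^{LL},\sigma^{LR},\sigma^R$, and on $\sigma^L\times\sigma^R$ the coloring $f$ is a nonconstant function of its first argument.
\item They are $\sigma^L,\sigma^{RL},\sigma^{RR}$, and on $\sigma^L\times\sigma^R$ the coloring $f$ is a nonconstant function of its second argument.
\end{itemize}
So the pattern of $\sigma$ determines the intervals. By \eqref{eq:labels}, the value of $(f,\chi_z)$ between the first two intervals then determines the label of the root. Continuing inside each interval, we recover the whole tree.
\end{proof}

Theorem~\ref{thm:em} is now proved. For triples, Theorem~\ref{thm:small} places the largest $k$ such that $\ts^3_k$ implies $\emo$ over $\omega$-models between $9$ and $15$, below $a_3=19$.

\begin{question}
Does $\ts^3_{15}$ imply $\emo$ over $\omega$-models? Does Theorem~\ref{thm:em} hold for every $n\ge4$?
\end{question}

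\end{document}
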